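\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}

\title{On singular cubic hypersurfaces and del Pezzo varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the global log canonical thresholds of all cubic hypersurfaces with canonical singularities. More generally, we show that in every dimension the threshold of a del Pezzo variety of degree $d$ with canonical singularities is computed by a hyperplane section if $d\geqslant 3$, and by a section of degree at most $4-d$ if $d\leqslant 2$. These bounds are sharp.
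\end{abstract}

\maketitle

\section{Introduction.}

Let $X$ be a complex projective variety of dimension $n\geqslant 2$ with canonical singularities such that $-K_X\sim(n-1)H$ for an ample Cartier divisor $H$. We call $X$ a del Pezzo variety of degree $d=H^n$. Those of degree $3$ are the cubic hypersurfaces with canonical singularities.

\begin{definition}
For every positive integer $m$, put
$$
\alpha_m(X)=\min\Big\{\lct\big(X,\tfrac1m D\big)\ \Big|\ D\in|mH|\Big\},\qquad \alpha(X)=\inf_m\alpha_m(X).
$$
The global log canonical threshold of $X$ is the number $\lct(X)=\alpha(X)/(n-1)$.
\end{definition}

Our starting point is the main theorem of \cite{Ch09}.

\begin{example}
\label{example:Cheltsov}
Let $S$ be a cubic surface whose set $\Sigma$ of singular points is non-empty and consists of Du Val points. Cheltsov proved that
$$
\alpha(S)=\left\{\aligned
&2/3\ \text{if}\ \Sigma=\{\A_1\},\\
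&1/3\ \text{if}\ \Sigma\supseteq\{\A_4\},\ \Sigma\supseteq\{\A_2,\A_2\}\ \text{or}\ \Sigma=\{\mathbb{D}_4\},\\
&1/4\ \text{if}\ \Sigma\supseteq\{\A_5\}\ \text{or}\ \Sigma=\{\mathbb{D}_5\},\\
&1/6\ \text{if}\ \Sigma=\{\mathbb{E}_6\},\\
&1/2\ \text{otherwise}.
\endaligned\right.
$$
A smooth cubic surface has $\alpha(S)\in\{2/3,3/4\}$ by \cite{Ch08}.
\end{example}

The remaining del Pezzo surfaces were treated by Park and Won and by Cheltsov and Kosta. Put $\rho=1$ if $d\geqslant 3$, and $\rho=4-d$ if $d\leqslant 2$. The following statement is contained in their results, which are collected in \cite[Section~1]{CK14}.

\begin{theorem}[\cite{Ch08}, \cite{Ch09}, \cite{PW10}, \cite{CK14}]
\label{theorem:surfaces}
If $n=2$, then $\alpha(X)=\alpha_m(X)$ for some $m\leqslant\rho$.
\end{theorem}

Smooth del Pezzo threefolds are covered by \cite{CS08}. We know of no comparable result for singular del Pezzo varieties of dimension $n\geqslant 3$, even for cubic threefolds.

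\begin{remark}
Tian conjectured that $\alpha=\alpha_1$ for every polarized manifold whose section ring is generated in degree one. This fails for surfaces of large degree in $\PP^3$ (see \cite{ACS}).
\end{remark}

Sections~\ref{section:degenerations}--\ref{section:small} contain the proof of our main result.

\begin{theorem}
\label{theorem:main}
For every del Pezzo variety $X$ with canonical singularities, one has
$$
\alpha(X)=\left\{\aligned
&\alpha_1(X)\ \text{if}\ d\geqslant 3,\\
&\alpha_2(X)\ \text{if}\ d=2,\\
&\min\big(\alpha_2(X),\alpha_3(X)\big)\ \text{if}\ d=1.
\endaligned\right.
$$
\end{theorem}

Let $S$ be the intersection of $n-2$ general divisors in $|H|$. Then $\alpha(S)\leqslant\alpha(X)$. This inequality is often strict, because the most singular curves on $S$ need not extend to equally singular divisors on $X$. Theorem~\ref{theorem:surfaces} enters our proof only when $X$ is a cone over $S$.

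For cubics, we make the answer explicit. Let $X\subset\PP^{n+1}$ be given by a cubic form $F$. Put $\Sigma=\mathrm{Sing}(S)$, and let $W$ be the union of the $(n-2)$-dimensional components of $\mathrm{Sing}(X)$. If $W$ contains the linear space $x=y=z=0$, then
\begin{equation}
\label{equation:cubic}
F=\sum_{i=0}^{n-2}t_iq_i(x,y,z)+c(x,y,z).
\end{equation}
Let $\omega$ be the least number in the following list such that $F$ takes the indicated form in suitable coordinates, where $Q$ is a quadratic form. Put $\omega=1$ if there is no such number.
$$
\aligned
&2/3:\quad xQ+yz(y+z),\ \ \text{or}\ \ xQ+y(ty+z^2)\ \text{with}\ Q\in(x,y,z);\\
&3/4:\quad xQ+y(ty+z^2),\ \ \text{or}\ \ xQ+ty^2+z^3\ \text{with}\ Q\in(x,y,z);\\
&5/6:\quad xQ+ty^2+z^3.
\endaligned
$$

\begin{theorem}
\label{theorem:cubic}
Let $X$ be a cubic hypersurface of dimension $n\geqslant 3$ with canonical singularities. Then
$$
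(n-1)\,\lct(X)=\left\{\aligned
&\omega\ \text{if}\ \Sigma=\varnothing\ \text{or}\ \Sigma=\{\A_1\},\\
&1\ \text{if}\ |\Sigma|=4\ \text{and $W$ is irreducible},\\
&2/3\ \text{if}\ \Sigma=\{\A_2\}\ \text{and the $q_i$ have no common factor},\\
&\text{the number $\alpha(S)$ of Example~\ref{example:Cheltsov} otherwise}.
\endaligned\right.
$$
\end{theorem}

The secant varieties of the rational normal quartic and of the Veronese surface belong to the second case. Each of the five forms above is singular along $x=y=z=Q=0$, which gives the following.

\begin{corollary}
If $X$ is a cubic hypersurface with canonical singularities, $n\geqslant 4$ and $\dim\mathrm{Sing}(X)\leqslant n-4$, then $\lct(X)=1/(n-1)$.
\end{corollary}

In Section~\ref{section:examples} we show that $\rho$ cannot be lowered in any dimension $n\geqslant 3$. We also show that the equality $\alpha=\alpha_1$ fails for Fano hypersurfaces with canonical singularities of every degree greater than three.

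To prove Theorem~\ref{theorem:main}, we take a valuation that computes $\alpha(X)$ and degenerate $X$ using only its values on generators of the section ring. In a counterexample, the limit has two components. The second component either gives a better valuation or shows that $X$ is a cone. The dictionary between valuations and degenerations is taken from \cite{BHJ}. The passage from one component to the other resembles the use of the Geiser involution in \cite{CPW}.

\section{Basic tools.}

Put $R=\bigoplus_m R_m$, where $R_m=H^0(X,\cO_X(mH))$, and put $V=\mathrm{Spec}(R)$. We write lc, klt and plt for log canonical, Kawamata log terminal and purely log terminal.

\begin{remark}[see \cite{Fuj90}]
The ring $R$ is Gorenstein, and its Hilbert series is $(1+(d-2)t+t^2)/(1-t)^{n+1}$. If $d\geqslant 3$, then $R_1$ generates $R$. If $d=2$, then $X$ is a quartic $u^2+\dots=0$ in $\PP(1^{n+1},2)$. If $d=1$, then $X$ is a sextic $u^2+y^3+\dots=0$ in $\PP(1^n,2,3)$, and the only base point of $|H|$ is a smooth point of $X$. The surface $S$ is a del Pezzo surface of degree $d$ with canonical singularities.
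\end{remark}

\begin{remark}
\label{remark:Birkar}
If the global log canonical threshold of a klt Fano variety is at most $1$, then it is attained by an effective $\QQ$-divisor \cite[Theorem~1.7]{Bir21}. Since $\alpha_1(X)\leqslant 1$, we have $\alpha(X)=\alpha_m(X)$ for some $m$.
\end{remark}

\begin{lemma}
\label{lemma:centre}
Let $D\sim_{\QQ}H$ be effective with $\lambda=\lct(X,D)<1$, and let $Z$ be an lc centre of $(X,\lambda D)$. Then either $Z$ is a divisor, or $\dim Z=n-2$ and $H^{n-2}\cdot Z=1$. Moreover, $Z$ contains no base point of $|H|$.
\end{lemma}

\begin{proof}
For $k\geqslant 2-n$, the divisor $kH-K_X-\lambda D$ is ample. So the higher cohomology groups of $\mathcal{I}_Z(kH)$ and $\cO_X(kH)$ vanish \cite[Theorem~11.1]{Fn11}. Thus $\chi(\cO_Z(kH))$ is $1$ for $k=0$, and is $0$ for $2-n\leqslant k\leqslant -1$. This polynomial therefore has degree $n-1$ or equals $\binom{k+n-2}{n-2}$. If $d=1$, then intersecting $D$ with a general curve section shows that its multiplicity at the base point is at most $1$. Hence $(X,\lambda D)$ is klt there.
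\end{proof}

Thus $Z$ meets $S$, and Bertini's theorem on a log resolution gives the following.

\begin{corollary}
\label{corollary:restriction}
In Lemma~\ref{lemma:centre}, one has $\lct(S,D|_S)=\lambda$ for general $S$. In particular, $\alpha(S)\leqslant\alpha(X)$ and $\alpha_1(S)\leqslant\alpha_1(X)$.
\end{corollary}

We say that $X$ is a cone over a surface if $R$ is a polynomial ring in $n-2$ variables of degree one over a graded subring $R'$. Then $S\cong\mathrm{Proj}(R')$, and pulling back divisors gives $\alpha_m(X)\leqslant\alpha_m(S)$. So Theorem~\ref{theorem:surfaces} has the following consequence.

\begin{corollary}
\label{corollary:cones}
Theorem~\ref{theorem:main} holds for cones over surfaces.
\end{corollary}

\begin{remark}
\label{remark:weights}
We use inversion of adjunction: a pair $(U,P+\Delta)$, where $P$ is a normal prime divisor and $\Delta\geqslant 0$, is lc near $P$ if and only if $(P,\mathrm{Diff}_P(\Delta))$ is lc \cite{Ka07}. For example, let $X$ be a hypersurface. Give three coordinates $x,y,z$ positive weights $a,b,c$, and give the others weight zero. If all monomials in the equation of $X$ have weight at least $N$, then $\lct(X,\{x=0\})\leqslant(a+b+c-N)/a$.
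\end{remark}

\begin{remark}[see \cite{EH87}]
\label{remark:minimal}
A non-degenerate variety of codimension $c$ in a projective space has degree at least $c+1$. If equality holds, then it is a quadric, a rational normal scroll (possibly a cone), or a cone over the Veronese surface. Its coordinate ring is then normal, and the numerator of its Hilbert series is $1+ct$. Its singular locus is its vertex.
\end{remark}

\section{Degenerations.}
\label{section:degenerations}

Until the end of Section~\ref{section:small}, we suppose that Theorem~\ref{theorem:main} fails for $X$. Put $\alpha=\alpha(X)$. Since $\alpha_2(X)\leqslant\alpha_1(X)$, we have $\alpha<\alpha_m(X)$ for all $m\leqslant\rho$. In particular, $\alpha<1$.

By a valuation of $X$ we mean a positive integer multiple $v$ of the order along a prime divisor over $X$. Let $A(v)$ be its log discrepancy. Then $\alpha v(h)\leqslant A(v)\deg h$ for every non-zero homogeneous $h\in R$. We call $v$ optimal if equality holds for some $h$ of positive degree.

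By Remark~\ref{remark:Birkar}, we can fix an integer $A$ that is the log discrepancy of an optimal valuation. Put $\Theta=A/\alpha>A$. Choose an optimal valuation $v$ with $A(v)=A$, and a minimal system $(\xi_i)$ of homogeneous generators of $R$, such that
\begin{equation}
\label{equation:maximal}
\sum_i v(\xi_i)\ \text{is as large as possible}.
\end{equation}
This can be done because these sums are bounded integers. Let $Z\subset X$ be the centre of $v$. Fix $g\in R_m$ with $m>0$ and $v(g)=m\Theta$.

Take any homogeneous generators $\zeta_i$ of $R$ of degree at most $\rho$, and any integer weights $0\leqslant w(\zeta_i)\leqslant v(\zeta_i)$. Put
$$
\cR=\CC\big[\tau,\ \tau^{-w(\zeta_i)}\zeta_i\big]\subset R[\tau,\tau^{-1}],\qquad \cV=\mathrm{Spec}(\cR),\qquad V_0=\{\tau=0\}.
$$
The scheme $V_0$ is defined by the initial forms, that is, the parts of lowest weight, of the relations between the $\zeta_i$. If $V_0$ is reduced, then $\cV$ is normal. We call $\cV$ the \emph{main degeneration} if $\zeta_i=\xi_i$ and $w(\xi_i)=v(\xi_i)$.

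The ring $\cR$ is graded by degree and by weight: for $h\in R_l$, the element $\tau^{-p}h$ has degree $l$ and weight $p$. When working on $\cV$, we denote the coordinate $\tau^{-w(\zeta_i)}\zeta_i$ simply by $\zeta_i$. Our assumption on $\alpha$ gives $w(\zeta_i)<\Theta\deg\zeta_i$. Hence
\begin{equation}
\label{equation:weight}
\text{every monomial of degree $l>0$ has weight less than $l\Theta$.}
\end{equation}

Extend $v$ to $R[\tau,\tau^{-1}]$ by $v(\sum h_{lj}\tau^j)=\min(v(h_{lj})+j)$, where $h_{lj}\in R_l$. Let $C\subseteq V_0$ be the centre of this extension. Log discrepancies over $\cV$ are taken with respect to $(V\times\A^1,\{\tau=0\})$, unless another pair is named.

\begin{remark}
\label{remark:Gauss}
The extension of $v$ has log discrepancy $A$. Suppose that $V_0$ is reduced, and let $Y$ be a component of it. The valuation $\ord_Y$ respects both gradings. Its restriction $v'$ to $\CC(X)$ is trivial or is a valuation of $X$, and there is $\mu\geqslant 0$ such that
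$$
\ord_Y(h)=v'(h)+l\mu\ \ \text{for}\ h\in R_l,\qquad A(\ord_Y)=A(v')+(n-1)\mu.
$$
This follows from \cite[Section~4]{BHJ}, since the exceptional divisor of the blow up $\mathrm{Spec}_X(\bigoplus_l\cO_X(lH))\to V$ has log discrepancy $n-1$. Hence $\alpha\,\ord_Y(h)\leqslant lA(\ord_Y)$. If equality holds and $l>0$, then $\mu=0$.
\end{remark}

The degree of an affine cone of dimension $r$ with Hilbert series $\mathcal{H}(t)$ is the value of $(1-t)^r\mathcal{H}(t)$ at $t=1$. Let $\cG$ be the closure in $\cV$ of the divisor of $g$ on $\cV\setminus V_0$. By flatness, the cycle $\cG\cdot V_0$ has degree $md$.

The next two lemmas do not use \eqref{equation:maximal}. So we may replace $v$ by a multiple when we apply them.

\begin{lemma}
\label{lemma:divisor}
Suppose that $V_0$ is reduced. Then $C\ne V_0$. If $C$ is a divisor in $V_0$ and $\deg C\geqslant d$, then $V_0$ is singular along $C$.
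\end{lemma}

\begin{proof}
If $C=V_0$, then $v=\ord_{V_0}$. So $\tau^{-m\Theta}g\in\cR$ by normality, contrary to \eqref{equation:weight}.

Suppose that $C$ is a divisor of degree at least $d$, and that $V_0$ is smooth at its generic point. We work near this point. Let $Y$ be the component of $V_0$ containing $C$, and let $a$ be the log discrepancy of $v$ with respect to $(\cV,Y)$. Then $a>0$ and $A=A(\ord_Y)+a$. The multiplicity of $C$ in $\cG\cdot V_0$ is at most $m$. Thus $(\cV,Y+\frac1m\cG)$ is lc by inversion of adjunction, and
$$
v(g)=\ord_Y(g)+v(\cG)\leqslant mA(\ord_Y)/\alpha+ma<m\Theta.
$$
This contradicts the choice of $g$.
\end{proof}

From now on in this section, suppose that $V_0$ is reduced and Gorenstein, that it has two components $Y$ and $P$, both normal, and that $C=Y$. Then $v=\ord_Y$. Let $B$ be the scheme $Y\cap P$. We have $\omega_{V_0}|_Y=\omega_Y(B)$ and $\omega_{V_0}|_P=\omega_P(B)$.

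Let $\Omega$ be a generator of $\omega_V$; it has degree $n-1$. The bigraded invertible module $\omega_{\cV}(V_0)$ is free, so it is generated by $\tau^{-c}\,\Omega\wedge d\tau/\tau$ for some integer $c$. Therefore
\begin{equation}
\label{equation:crepant}
A(\ord_P)=c=A(\ord_Y)=A.
\end{equation}

\begin{lemma}
\label{lemma:double}
If $\deg Y=d-1$, then the divisor $B$ on $Y$ is not of the form $2B'$ with $B'$ prime of degree $1$.
\end{lemma}

\begin{proof}
Suppose that it is. The pair $(V\times\A^1,\{\tau=0\}+\frac{\alpha}{m}\dv(g))$ is lc. By \eqref{equation:crepant}, its log pull back to $\cV$ is $V_0+\frac{\alpha}{m}\dv(\tau^{-m\Theta}g)$. Let $\bar g$ be the restriction of $\tau^{-m\Theta}g$ to $Y$. By adjunction, all coefficients of $B+\frac{\alpha}{m}\dv(\bar g)$ are at most $1$.

The divisor $\dv(\bar g)$ has degree $m(d-1)$, and on $Y\setminus B$ it agrees with $\cG\cdot V_0$. Hence $\ord_{B'}(\bar g)\geqslant -m$. So the coefficient of $B'$ is at least $2-\alpha>1$, a contradiction.
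\end{proof}

Suppose in addition that $\cV$ is the main degeneration, and that its coordinates split into two groups $y_0,\dots,y_n$ and $z_1,z_2,\dots$ such that $P$ is the affine space where all $z_j$ vanish. Let $q(y_0,\dots,y_n)$ be the equation of $B$ in $P$, and let $\beta$ be its weight. The generator of $\omega_{\cV}(V_0)$ has weight $A$, and its residue on $P$ is proportional to $dy_0\wedge\dots\wedge dy_n/q$. Thus
\begin{equation}
\label{equation:A}
A=\sum_{i=0}^n w(y_i)-\beta.
\end{equation}

\begin{lemma}
\label{lemma:P}
One has $\ord_P(h)<l\Theta$ for every non-zero $h\in R_l$ with $l>0$.
\end{lemma}

\begin{proof}
Otherwise, by Remark~\ref{remark:Gauss} and \eqref{equation:crepant}, the function $\ord_P$ agrees on $R$ with an optimal valuation $v'$ such that $A(v')=A$. We have $v'(\xi_i)\geqslant v(\xi_i)$ for all $i$, with strict inequality for the generators $z_j$. This contradicts \eqref{equation:maximal}.
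\end{proof}

Put $p=\ord_P(g)$ and $e=m\Theta-p$, so that $e>0$. The function $\tilde g=\tau^{-p}g\in\cR$ has order $e$ along $Y$. Its restriction to $P$ is a non-zero polynomial $f(y_0,\dots,y_n)$ of degree $m$ and weight $p$.

For $s\geqslant 1$, let $I_P^{(s)}\subset\cR$ be the ideal of functions of order at least $s$ along $P$. Define $I_Y^{(s)}$ in the same way, and put $I_Y=I_Y^{(1)}$.

\begin{lemma}
\label{lemma:lifting}
Suppose that $(P,B)$ is lc, and that a scheme point $\eta\in B$ lies on all its lc centres. If $\varphi\in\cR$ belongs to the localization of $I_P^{(s)}+I_Y$ at $\eta$, then $\varphi\in I_P^{(s)}+I_Y$. The same holds for the ideal $I_Y^{(s)}+I_P$.
\end{lemma}

\begin{proof}
Take $h\in\cR$ that does not vanish at $\eta$ such that $h\varphi\in I_P^{(s)}+I_Y$. The pair $(P,B+\varepsilon\,\dv(h))$ is lc for small $\varepsilon>0$. So $(\cV,V_0+\varepsilon\,\dv(h))$ is lc near $P$. The closure of every orbit of the torus $(\CC^*)^2$ contains the origin, which lies on $P$. Hence $(\cV,V_0)$ is lc everywhere. Since $V$ is klt, so is $\cV$.

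By \cite{BCHM}, there is a small projective morphism $\cV'\to\cV$ such that $-P'$ is $\QQ$-Cartier and relatively ample, where primes denote proper transforms. The variety $\cV'$ is klt, and $K_{\cV'}\sim 0\sim Y'+P'$. Consider the exact sequence
$$
0\to\cO_{\cV'}(-sP'-Y')\to\cO_{\cV'}(-sP')\to\mathcal{F}\to 0,
$$
in which $\mathcal{F}$ is an ideal sheaf on $Y'$. The first term is isomorphic to $\cO_{\cV'}(-(s-1)P')$, so it has no $H^1$ by Kawamata--Viehweg vanishing. It is therefore enough to show that $\varphi|_{Y'}$ is a section of $\mathcal{F}$.

The sheaf of a $\QQ$-Cartier Weil divisor on a klt variety is Cohen--Macaulay \cite[Corollary~5.25]{KM98}. Hence $\mathcal{F}$ is Cohen--Macaulay. So every associated point of $\cO_{Y'}/\mathcal{F}$ has codimension two in $\cV'$ and lies on $Y'\cap P'$. The pair $(\cV',Y'+P'+\varepsilon\,\dv(h))$ is lc at such a point, which is an lc centre of $(\cV',Y'+P')$. Thus $h$ does not vanish there. So $h$ is not a zero divisor on $\cO_{Y'}/\mathcal{F}$, and the first assertion follows. To get the second, interchange $Y'$ and $P'$.
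\end{proof}

\begin{lemma}
\label{lemma:node}
Suppose that $q=y_1y_2$, and let $\eta$ be the generic point of $\{y_1=y_2=0\}\subset P$. Then the projection $(y_0,\dots,y_n)\colon V_0\to P$ is not quasi-finite at $\eta$.
\end{lemma}

\begin{proof}
Suppose that it is. Let $\widehat{\cO}$ and $\widehat{\cO}_0$ be the complete local rings at $\eta$ of $\cV$ and of $P\times\A^1$. Then $\widehat{\cO}$ is a normal domain that is finite over the regular ring $\widehat{\cO}_0$. Put $\psi=\mathrm{Tr}(\tilde g)-\tilde g\in\widehat{\cO}$.

Localize $\widehat{\cO}_0$ at $(\tau)$ and complete. Over the resulting ring, $\widehat{\cO}$ splits into a factor of rank one corresponding to $P$ and a factor corresponding to $Y$. Write $\tilde g=(g_P,g_Y)$. Then $\tau^e$ divides $g_Y$, and $\mathrm{Tr}(\tilde g)=g_P+\mathrm{Tr}(g_Y)$. It follows that $\psi$ has order at least $e$ along $P$, and that $\psi\equiv f(y_0,\dots,y_n)$ modulo $I_Y$.

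By faithful flatness and Lemma~\ref{lemma:lifting}, we get $f\in I_P^{(e)}+I_Y$. Also $f\notin I_Y$, because $Y$ dominates $P$. Thus $I_P^{(e)}$ contains a non-zero element of degree $m$ and weight $p$. It has the form $\tau^{-p}g'$ with $g'\in R_m$. Then $\ord_P(g')\geqslant p+e=m\Theta$, contrary to Lemma~\ref{lemma:P}.
\end{proof}

\begin{lemma}
\label{lemma:relations}
Suppose that $B$ is irreducible and $(P,B)$ is plt. Put $r=\deg q$. Then there is a positive integer $k$ such that
$$
\beta+k\geqslant r\Theta,\qquad w(z_j)+k<\Theta\deg z_j.
$$
After changing the $z_j$ by bihomogeneous multiples of $\tau$, there are bihomogeneous $Q,c_j\in\cR$ such that $Q|_P=q$ and $z_jQ=\tau^kc_j$.
\end{lemma}

\begin{proof}
At the generic point $\eta$ of $B$, the components $Y$ and $P$ are smooth and their intersection is reduced. So $\cV$ is formally given there by $s_1s_2=\tau^k$ for some $k\geqslant 1$. Hence, at $\eta$, the image of $I_Y^{(s)}$ on $P$ and the image of $I_P^{(s)}$ on $Y$ are the $\lceil s/k\rceil$-th powers of the ideals of $B$.

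In particular, $q^l$ divides $f$, where $l=\lceil e/k\rceil>0$. By \eqref{equation:weight},
$$
m\Theta=p+e\leqslant l\beta+(m-lr)\Theta+lk,
$$
which is the first inequality. By Lemma~\ref{lemma:lifting}, there are bihomogeneous $Q\in I_Y^{(k)}$ and $z_j'\in I_P^{(k)}$ such that $Q|_P=q$ and $z_j'|_Y=z_j|_Y$. The difference $z_j'-z_j$ vanishes on $V_0$, so we may replace $z_j$ by $z_j'$. Now Lemma~\ref{lemma:P} gives the second inequality, and $z_jQ/\tau^k$ is regular by normality.
\end{proof}

In the main degeneration, we may add to a coordinate any bihomogeneous polynomial in $\tau$ and the other coordinates of the same degree and weight. This changes neither $\cR$ nor, by \eqref{equation:maximal}, the value of $v$ on the generator. In particular, \emph{no coordinate obtained in this way vanishes on $C$}.

\begin{lemma}
\label{lemma:dimension}
In the main degeneration, at least $n-1$ coordinates of degree one have weight zero, and at least $n$ coordinates of degree one are algebraically independent on $C$.
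\end{lemma}

\begin{proof}
On $C$, the coordinates of degree one and weight zero generate the homogeneous coordinate ring of the image of $Z$ under the map given by $|H|$. By Lemma~\ref{lemma:centre}, this ring has dimension $\dim Z+1\geqslant n-1$. If equality holds, then the image is a proper linear subspace, so some coordinate of degree one has positive weight. It does not vanish on $C$, and so it is transcendental over the functions of weight zero.
\end{proof}

\section{Degree at least three.}
\label{section:large}

Suppose that $d\geqslant 3$, and let $\cV$ be the main degeneration. We use the same letters for cones in $V_0$ and for the corresponding subschemes of $\PP^{n+d-2}$. Let $Y$ be a component of $V_0$ that contains $C$.

\begin{lemma}
The scheme $V_0$ is reduced and Gorenstein, and $V_0=Y\cup P$, where $P$ is a linear space. Moreover, $C=Y$, $\deg Y=d-1$, and $B=Y\cap P$ is a quadric hypersurface in $P$.
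\end{lemma}

\begin{proof}
No linear form vanishes on $C$. So $\deg Y\geqslant d-1>d/2$, and the cycle of $V_0$ is either $Y$ or $Y+P$ with $P$ linear.

The intersection of $(V_0)_{\mathrm{red}}$ with $n$ general hyperplanes consists of $d$ points that span $\PP^{d-2}$. Their Hilbert function is $1,d-1,d,d,\dots$. The first difference of the Hilbert function of a reduced scheme is at least the Hilbert function of its reduced general hyperplane section. Hence the Hilbert function of $(V_0)_{\mathrm{red}}$ is at least that of $R$, which is that of $V_0$. So all these inequalities are equalities, and $V_0$ is reduced and arithmetically Cohen--Macaulay.

A general curve section $\Gamma$ of $V_0$ is reduced and connected, has arithmetic genus one, and has at most two components. So it has at most two singular points. If $C\ne Y$, then $C$ is a divisor in $Y$ by Lemma~\ref{lemma:dimension}, and $\deg C\geqslant d\geqslant 3$ by Remark~\ref{remark:minimal}. This contradicts Lemma~\ref{lemma:divisor}. Thus $C=Y$, and $V_0=Y\cup P$ by the same lemma.

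The Hilbert series of $B$ is that of $Y$ plus that of $P$ minus that of $V_0$. It equals $(1-t^2)/(1-t)^{n+1}$, so $B$ is a quadric in $P$. Then $\Gamma$ is a union of two smooth rational curves that meet in a scheme of length two. Hence $\omega_\Gamma\cong\cO_\Gamma$, and the cone $V_0$ is Gorenstein.
\end{proof}

After a linear change of coordinates that respects weights, all assumptions of Section~\ref{section:degenerations} hold.

\begin{lemma}
The quadratic form $q$ has rank at least three.
\end{lemma}

\begin{proof}
Rank one is excluded by Lemma~\ref{lemma:double}. Suppose that $q=y_1y_2$. If $Y$ is smooth at a general point of $\mathrm{Sing}(B)$, then $Y$, $B$ and $P$ have the same tangent space there. So the projection $Y\to P$ is \'etale at this point, contrary to Lemma~\ref{lemma:node}.

Thus $Y$ is a cone with vertex $\mathrm{Sing}(B)$ over a rational normal curve. The components of $B$ are the cones over two points of this curve, which are fixed by the torus. The osculating hyperplanes at these points are given by bihomogeneous linear forms that restrict to $y_1$ and $y_2$ on $P$. Take them as new coordinates $y_1$ and $y_2$. Their common zero set on $V_0$ is $\mathrm{Sing}(B)$, which again contradicts Lemma~\ref{lemma:node}.
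\end{proof}

So Lemma~\ref{lemma:relations} applies, and it gives
\begin{equation}
\label{equation:beta}
\beta\geqslant 2\Theta-k>\Theta+w(z_j).
\end{equation}
In particular, $\beta>A$. On the other hand, $q$ pairs weight $w$ with weight $\beta-w$, so \eqref{equation:A} gives $A\geqslant(\mathrm{rk}(q)/2-1)\beta$. Hence $q$ has rank three. We may assume that
$$
q=y_0y_2-y_1^2,\qquad w(y_0)=a-b,\quad w(y_1)=a,\quad w(y_2)=a+b,
$$
where $b\geqslant 0$. Put $\sigma=\sum_{i\geqslant 3}w(y_i)$. Then $\beta=2a$ and $A=a+\sigma$. Both $a+b$ and $a+\sigma$ are less than $\Theta<2a$. So $b<a$ and $\sigma<a$. Also $w(z_j)<a$ by \eqref{equation:beta}.

\begin{lemma}
\label{lemma:b-sigma}
Either $\sigma=0$ or $b=0$.
\end{lemma}

\begin{proof}
If $d=3$, then at most three weights are positive by Lemma~\ref{lemma:dimension}, so $\sigma=0$. Suppose that $d\geqslant 4$. We claim that $Y$ is a cone with vertex $\Lambda=\mathrm{Sing}(B)$ over a smooth surface $Y^\circ$.

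We have $B\sim-K_Y-(n-1)H$. If $Y$ is a cone over the Veronese surface, then $B$ is a cone over a conic, and the claim holds. Otherwise $Y$ is a scroll, and $B\sim H-(d-3)L$, where $L$ is a ruling. It is not a cone over a curve, because $B$ would then consist of two rulings. So $Y$ has a small resolution $\PP(\mathcal{E})$, where $\mathcal{E}$ is a globally generated bundle on $\PP^1$. The irreducible quadric $B$ of rank three gives an exact sequence
$$
0\to\cO(d-3)\to\mathcal{E}\to\cO(2)\oplus\cO^{\oplus(n-2)}\to 0.
$$
It splits, because $d\geqslant 4$. This proves the claim. In this case the conic $B^\circ\subset Y^\circ$ that corresponds to $B$ is a section of the ruling.

The variety $Z$ is cut out on $Y$ by the coordinates of positive weight. So it is the join of a linear subspace of $\Lambda$ and a subvariety $Z^\circ\subset Y^\circ\setminus B^\circ$, which is pointwise fixed by the torus. Suppose that $\sigma>0$. Then the subspace has dimension at most $n-4$. By Lemma~\ref{lemma:centre}, the variety $Z^\circ$ must be a line. So $Y^\circ$ is a scroll, and $Z^\circ$ is not a ruling. Therefore the torus acts trivially on the base of the ruling, and hence on $B^\circ$. Thus $b=0$.
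\end{proof}

Write $Q$ and $c_j$ as bihomogeneous polynomials in $\tau$ and the coordinates, and put $\tau=1$. We obtain relations $z_jQ=c_j$ in $R$. All monomials of $Q$ have weight at least $2a$, and all monomials of $c_j$ have weight at least $w(z_j)+\beta+k\geqslant w(z_j)+2\Theta$.

The form $Q$ involves no $z_l$, by \eqref{equation:weight} and \eqref{equation:beta}. It involves no $y_i$ with $i\geqslant 3$, because $\sigma+a+b<2a$ by Lemma~\ref{lemma:b-sigma}.

By \eqref{equation:weight}, the form $c_j$ involves no $z_l$ with $w(z_l)\leqslant w(z_j)$. For the same reason, it involves no $y_i$ with $i\geqslant 3$ if $\sigma=0$. If $b=0$, then a cubic monomial containing such a $y_i$ has weight at most $\sigma+2a<2\Theta$, so again it does not occur.

By descending induction on $w(z_j)$, every $z_j$ is a rational function of $y_0,y_1,y_2$. So the subring $R'$ generated by $y_0,y_1,y_2$ and the $z_j$ has dimension at most three. Then $R=R'[y_3,\dots,y_n]$ is a polynomial ring over $R'$, contrary to Corollary~\ref{corollary:cones}. This proves Theorem~\ref{theorem:main} for $d\geqslant 3$.

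\section{Degrees one and two.}
\label{section:small}

Suppose that $d\leqslant 2$. Let $u$ be the generator $\xi_i$ of degree $\rho$. The other $n+1$ generators generate a polynomial ring $R^\circ$, and the only relation is
$$
F=u^2+uF_1+F_0,\qquad F_0,F_1\in R^\circ.
$$
Unless we say otherwise, the weights of the variables of $R^\circ$ are their values under $v$. For a polynomial $M$, let $\mathrm{in}(M)$ be its initial form, and let $w(M)$ be the weight of this form.

Let $C^\circ\subseteq\A^{n+1}$ be the closure of the image of $C$ under the projection given by the variables of $R^\circ$. It does not depend on the remaining generators or on their weights. It has codimension at most one by Lemma~\ref{lemma:dimension}.

\begin{lemma}
One has $C^\circ=\A^{n+1}$.
\end{lemma}

\begin{proof}
Suppose that $C^\circ$ is given by an irreducible bihomogeneous polynomial $G$. It is not a coordinate, and for $d=1$ it involves $y$ by Lemma~\ref{lemma:dimension}. So $\deg G\geqslant\rho$ and $\deg C^\circ\geqslant d$.

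Complete the square, so that the relation becomes $u^2=\Delta$ with $\Delta\in R^\circ$. Give the new $u$ weight $w(\Delta)/2$, after doubling $v$ if necessary. Then $V_0=\{u^2=\mathrm{in}(\Delta)\}$ is reduced, and $C$ is a divisor in it of degree at least $\deg C^\circ$. By Lemma~\ref{lemma:divisor}, the scheme $V_0$ is singular along $C$. Hence $u$ vanishes on $C$, and $G^2$ divides $\mathrm{in}(\Delta)$. Since $\deg\Delta=2\rho$, we may assume that $\mathrm{in}(\Delta)=G^2$.

Choose a form $M\in R^\circ$ with $\mathrm{in}(M)=G$ such that $c=\Delta-M^2$ has the largest possible weight. Then $G$ does not divide $\mathrm{in}(c)$, since otherwise we could add $\mathrm{in}(c)/(2G)$ to $M$. Put $u_\pm=u\pm M$. We have
$$
u_+-u_-=2M,\qquad u_+u_-=c,\qquad v(u_\pm)>w(G),\qquad v(c)=w(c).
$$
Now use $u_+$, $u_-$ and the variables of $R^\circ$ as generators, with weights given by $v$. Then $V_0$ is the complete intersection
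$$
G=u_+u_--\mathrm{in}(c)=0.
$$
It is integral, and it is smooth over the generic point of $C^\circ$. Since $C$ dominates $C^\circ$, either $C=V_0$ or $C$ is a divisor of degree at least $d$. Both cases contradict Lemma~\ref{lemma:divisor}.
\end{proof}

Return to the main degeneration. Now $C$ is a component $Y$ of $V_0=\{\mathrm{in}(F)=0\}$, and its equation involves $u$. The polynomial $\mathrm{in}(F)$ is reducible by Lemma~\ref{lemma:divisor}, and the equation of $Y$ is not a coordinate. Hence $\mathrm{in}(F)$ does not contain $u^2$, and
$$
\mathrm{in}(F)=G_2\,(uG_1+c),\qquad Y=\{uG_1+c=0\},
$$
where $G_1,G_2,c\in R^\circ$, and $G_1$ and $G_2$ are not constant. Put $G=G_1G_2=\mathrm{in}(F_1)$. Then $v(u)>w(G)$ and $w(F_0)>2w(G)$.

\begin{lemma}
After a change of coordinates, $G_1$ and $G_2$ are two distinct variables of $R^\circ$.
\end{lemma}

\begin{proof}
Lower the weight of $u$ to $w(G)$. Then $V_0=\{u(u+G)=0\}$ and $C=\{u=0\}$. If $d=2$, then $G$ is not a square by Lemma~\ref{lemma:double}, and we are done.

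Suppose that $d=1$. If $G$ involves $y$, then it is the product of a linear form and a coordinate of degree two, as required. Suppose that it does not. The centre $Z$ is not a divisor, since no coefficient of $\frac1m\dv(g)$ exceeds $d=1$. The variables of $R^\circ$ of weight zero are algebraically independent on the cone over $Z$, so there are at most $n-1$ of them. Thus $v(y)>0$ by Lemma~\ref{lemma:dimension}.

Replace $v$ by a large multiple, and lower the weight of $y$ by one. This does not change $V_0$, but now $C=\{u=y=0\}$. This is a divisor of degree one, and $V_0$ is smooth at its generic point, contrary to Lemma~\ref{lemma:divisor}.
\end{proof}

So in the main degeneration we have $\mathrm{in}(F)=z(uy_1+c)$, where $z$ and $y_1$ are distinct variables. After changing $u$, we may assume that $c$ does not involve $y_1$. Then $c\ne 0$, because $Y$ is irreducible, and so $Y$ is normal. The assumptions of Section~\ref{section:degenerations} hold with
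$$
P=\{z=0\},\qquad q=uy_1+c|_{z=0}.
$$
The projection $V_0\to P$ is quasi-finite over the generic point of $\{u=y_1=0\}$. Hence $c|_{z=0}\ne 0$ by Lemma~\ref{lemma:node}. Then $B$ is irreducible with compound Du Val singularities, so $(P,B)$ is plt. Apply Lemma~\ref{lemma:relations} with $r=2\rho-\deg z$.

Suppose that $\deg z=2$. Then $d=1$ and $F$ contains $z^3$. So $2w(z)\geqslant\beta\geqslant 4\Theta-k>2\Theta+w(z)$, contrary to \eqref{equation:weight}.

Thus $\deg z=1$ and $\beta>(r-1)\Theta$. Putting $\tau=1$, we get a relation $zQ-c_1$ of degree $r+1=2\rho$. It is a non-zero polynomial, because $w(c_1)>w(zQ)$. So it is proportional to $F$. All monomials of $Q$ have weight greater than $(r-1)\Theta$, and all monomials of $c_1$ have weight at least $r\Theta$. By \eqref{equation:weight}, neither polynomial involves a variable of degree one and weight zero.

By Lemma~\ref{lemma:dimension}, at least $n-2$ variables of degree one are therefore absent from $F$. This contradicts Corollary~\ref{corollary:cones} and completes the proof of Theorem~\ref{theorem:main}.

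\section{Cubic hypersurfaces.}

Here we prove Theorem~\ref{theorem:cubic}. We have $\alpha(S)\leqslant\alpha(X)$. If $\alpha(X)<1$, then by Theorem~\ref{theorem:main} and Corollary~\ref{corollary:restriction} there is a hyperplane section $T$ such that
$$
\alpha(X)=\lct(X,T)=\lct(S,T|_S).
$$
If $T$ is reduced, then the corresponding lc centre is a linear space of dimension $n-2$. All upper bounds obtained from weights of $(x,y,z)$ come from Remark~\ref{remark:weights}. We use the list of possible sets $\Sigma$ in \cite{BW79}.

\begin{lemma}
If $\Sigma=\varnothing$ or $\Sigma=\{\A_1\}$, then $\alpha(X)=\omega$.
\end{lemma}

\begin{proof}
For the five forms in the definition of $\omega$, use the weights $(3,1,1)$, $(3,2,1)$, $(4,2,1)$, $(4,3,2)$ and $(6,3,2)$, respectively. They give $\alpha(X)\leqslant\omega$.

Suppose that $\alpha(X)<1$. The divisor $T$ is reduced, because $\alpha(S)\geqslant 2/3$. Choose coordinates such that $T=\{x=0\}$ and the lc centre is $\Pi=\{x=y=z=0\}$. The curve $T|_S$ has a singularity worse than a node at $o=\Pi\cap S$. So the equation of $T$ is $\sum t_ip_i(y,z)+c(y,z)$, where every linear combination of the quadratic forms $p_i$ is a square. It can be brought to the form $yz(y+z)$, $y(ty+z^2)$ or $ty^2+z^3$.

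Accordingly, $o$ is an ordinary triple point, a tacnode or a cusp of $T|_S$. If $S$ is smooth at $o$, then the threshold is $2/3$, $3/4$ or $5/6$. Otherwise $Q\in(x,y,z)$ and $o$ has type $\A_1$. Then a triple point is impossible, and blowing up $o$ gives $2/3$ for a tacnode and $3/4$ for a cusp. In all cases $\omega\leqslant\alpha(X)$.
\end{proof}

\begin{lemma}
If $|\Sigma|=4$ and $W$ is irreducible, then $\alpha(X)=1$.
\end{lemma}

\begin{proof}
Suppose that $\alpha(X)<1$. If $T$ is not reduced, then $F=xQ+y^2\ell$ for a linear form $\ell$. So $X$ is singular along $x=y=Q=0$, which is impossible because $W$ is irreducible of degree four. Hence $T|_S$ is reduced, and it has a singularity worse than a node at a smooth point of $S$.

But $S$ is the Cayley cubic $\sum 1/x_i=0$. On the torus $x_0x_1x_2x_3\ne 0$, its Gauss map $(x_i)\mapsto(x_i^{-2})$ is unramified, so the point of tangency is a node of the tangent section. The other smooth points lie on the edges of the coordinate tetrahedron, where the tangent sections are not reduced. This is a contradiction.
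\end{proof}

\begin{lemma}
Suppose that $|\Sigma|\geqslant 2$, and that $W$ is not irreducible of degree four. Then $\alpha(X)\leqslant 1/2$. If $\Sigma\supseteq\{\A_2,\A_2\}$, then $\alpha(X)\leqslant 1/3$.
\end{lemma}

\begin{proof}
All secant lines of $W$ lie in $X$, and no three points of $\Sigma$ are collinear. A component of $W$ of degree three would have a twisted cubic as its general curve section, and its secants would fill a hyperplane. So there is no such component.

Hence some union $W_0$ of components of $W$ has degree two. If $\Sigma\supseteq\{\A_2,\A_2\}$, we can choose it so that both points of $W_0\cap S$ have type $\A_2$. The secants of $W_0$ fill its linear span. So this span lies in $X$ and has dimension $n-1$. Let it be $x=y=0$, and write $F=xQ_1+yQ_2$.

The restrictions of $Q_1$ and $Q_2$ to the span vanish on $W_0$, so they are proportional. Thus we may assume that $F=xQ+y^2\ell$, and the section $x=0$ is not reduced. A point of $W_0\cap S$ where $\ell\ne 0$ has type $\A_1$. So if both points have type $\A_2$, then $\ell\in(x,y)$, and the section has multiplicity three.
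\end{proof}

\begin{lemma}
Suppose that $\Sigma=\{\A_2\}$, or that $\Sigma$ contains a point of type other than $\A_1$ and $\A_2$. Then the formula of Theorem~\ref{theorem:cubic} holds.
\end{lemma}

\begin{proof}
The worst point $o\in\Sigma$ is the only one of its type. So it lies on a linear component of $W$, and $F$ has the form \eqref{equation:cubic}. Let $U$ be the span of the $q_i$. Its members have rank at most two. If $\dim U=1$, then $X$ is a cone over $S$, and $\alpha(X)=\alpha(S)$. Otherwise a general member of $U$ has rank two.

Suppose that the singular point of a general conic in $U$ moves. By Bertini's theorem, all $q_i$ have a common factor, say $x$. Since $x$ does not divide $c$, the point $o$ has type $\A_2$. The weights $(2,1,1)$ give $\alpha(X)=1/2$.

So we may assume that the $q_i$ depend only on $x$ and $y$. Suppose that $c$ contains $z^3$. Then $\Sigma=\{\A_2\}$. If the $q_i$ have a common factor, then $\alpha(X)=1/2$ as before. If they do not, then the weights $(3,3,2)$ give $\alpha(X)\leqslant 2/3$. In this case the curve $T|_S$ is reduced, since a non-reduced plane section forces two singular points or a point worse than $\A_2$. Its threshold at a smooth point of $S$ is at least $2/3$. Its plane is not a component of the tangent cone at $o$, because the equation of $T$ does not divide all $q_i$. So if it passes through $o$, then it has a node or a cusp there, with threshold $1$ or $2/3$. Thus $\alpha(X)=2/3$.

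Finally, suppose that $c\equiv z^2\ell(x,y)$ modulo $(x,y)^2$. Then $o$ is worse than $\A_2$, and $\ell\ne 0$ because $X$ is normal. The weights $(2,2,1)$ give $\alpha(X)\leqslant 1/2$, and $o$ has type $\A_3$ unless $\ell$ divides all $q_i$. In the latter case, we may assume that $\ell=x$ and $U=\langle x^2,xy\rangle$. Then the weights $(3,2,1)$ give $\alpha(X)\leqslant 1/3$, and $o$ has type $\A_4$ if $c$ contains $y^2z$. If it does not, then the weights $(4,2,1)$ give $\alpha(X)\leqslant 1/4$. Since $o$ has type $\A_3$, $\A_4$ or $\A_5$, we get $\alpha(X)\leqslant\alpha(S)$ in each case.
\end{proof}

These four lemmas and Example~\ref{example:Cheltsov} cover all possible sets $\Sigma$, which proves Theorem~\ref{theorem:cubic}.

\section{Examples.}
\label{section:examples}

The first two examples show that $\rho$ is optimal.

\begin{example}
A del Pezzo surface of degree two with a point of type $\A_7$ has $\alpha=1/3$ and $\alpha_1=1/2$ (see \cite{PW10}, \cite{PW11}). By Corollary~\ref{corollary:restriction}, the same holds for the cones over it.
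\end{example}

\begin{example}
For $n\geqslant 3$, let $X\subset\PP(1^n,2,3)$ be given by
$$
u(u+t_0y+t_1x^2)+y^3+x^6=0.
$$
Its singular locus is $\Pi=\{x=y=u=0\}$. For $n=3$ it has compound Du Val singularities, and for $n>3$ it is a cone over this threefold. So it is a del Pezzo variety of degree one. The weights $(4,2,1)$ of $(u,y,x)$ give $\alpha_3(X)\leqslant 3/4$. We claim that $\alpha_2(X)\geqslant 5/6$.

Take $D\in|2H|$. A smooth point of $S$ lies on an irreducible curve $\Gamma\in|-K_S|$, which has at worst a cusp. Write $\frac12D|_S=a\Gamma+D'$ with $\Gamma\not\subseteq\mathrm{Supp}(D')$. Then $D'\cdot\Gamma=1-a$, so by convexity the threshold of $\frac12D|_S$ at this point is at least $5/6$.

It remains to consider a general point of $\Pi$, and we may assume that $D$ is given by $\lambda y+x\ell=0$ with $\lambda\in\CC$ and $\ell$ linear. Use $x$, $u$ and $u'=u+t_0y+t_1x^2$ as transversal coordinates. Give them weights $(1,s,s)$, where $s=1$ if $\ell|_\Pi\ne 0$, and $s=2$ otherwise. The initial form of the equation of $X$ is $uu'$, and that of $D$ contains $x^s$. So $(X,\frac12D)$ is lc there, by semicontinuity and inversion of adjunction.
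\end{example}

The last example shows that the equality $\alpha=\alpha_1$ for cubics does not extend to hypersurfaces of higher degree. Both numbers are taken with respect to the hyperplane class.

\begin{example}
Take $r\geqslant e\geqslant 4$, and let $G(s_1,\dots,s_r)$ define a smooth hypersurface of degree $e-2$. Let $X\subset\PP^{r+3}$ be the Fano hypersurface
$$
(t_0x+t_1y)\,G+x^e+y^e=0.
$$
The quadric $t_0x+t_1y$ vanishes to order $e$ along the divisor $x=y=0$. So $\alpha(X)\leqslant 2/e$.

Rescaling $t_0$ and $t_1$ degenerates $X$ to $(t_0x+t_1y)G=0$. Rescaling the $s_i$ then degenerates any hyperplane to one whose equation involves only the $s_i$ or none of them. The corresponding section is given by a product of two forms in disjoint sets of variables. One is a quadratic form of rank at least two. The other is $G$ or its restriction to a hyperplane. Both define lc divisors, because hyperplane sections of a smooth hypersurface of degree $e-2$ in $\PP^{r-1}$ have threshold at least $\min(1,\frac{r-2}{e-2})=1$ by \cite{CP02}.

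By semicontinuity and inversion of adjunction, $(X,T)$ is lc for every hyperplane section $T$. The singular locus of $X$ has codimension two and lies in the hyperplane $x=0$, so $X$ has canonical singularities. Thus $\alpha(X)<\alpha_1(X)=1$.
\end{example}

\end{document}
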